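\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\PPF}{\textsf{PPF}}

\title{The Approximability of Joint Inventory Placement, Assortment Personalization, and Order Fulfillment Under General Choice Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A retailer places inventory in a network of warehouses, shows a personalized assortment to each arriving customer, and ships each purchase from a warehouse of its choice. Fadin, El Housni, and Topaloglu asked whether this problem has a constant-factor approximation under a general choice model, given an assortment optimization oracle. We show that it does not, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, and we determine what can be achieved instead. Let $\kappa$ be the smaller of the capacity per product and the supply per warehouse. We give an algorithm with ratio $\kappa/(1+\sqrt\kappa)^2$ for every $\kappa>0$ and for non-stationary arrivals. The algorithm is optimal at both ends of this range: the best polynomial-time ratio is $(1+o(1))\kappa$ as $\kappa\to0$ and $1-\Theta(1/\sqrt\kappa)$ as $\kappa\to\infty$. Under random utility models, the best ratio is still $\Theta(\kappa)$ for $\kappa\le1$, and it is $\Theta(1/\log\rho)$ when the positive profits of each customer type vary by a factor of at most $\rho\ge2$. These lower bounds hold with a single warehouse, prices that depend only on the product, and customer types that consider a bounded number of products. With supply constraints, even the nested logit model has no constant-factor approximation.
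\end{abstract}

\section{Introduction}\label{sec:intro}

An online retailer with a large catalog cannot keep every product in every warehouse. What it stocks before the season limits what it can show to each customer, and what it shows determines which stock runs out. \citet{fet} model these decisions together as the joint inventory placement, assortment personalization, and order fulfillment problem, \PPF. They obtain guarantees of two kinds. Under the multinomial logit (MNL) model, they give constant-factor approximations. Under a general choice model, they give ratios that tend to one as capacities and supplies grow, but that are vacuous unless every warehouse can hold more than four units per product. They ask whether a constant factor is possible for general choice models, assuming an oracle for the assortment problem of a single customer. They also ask for hardness results.

The first question is basic to this line of work. If inventory is fixed, such an oracle suffices for a constant factor, so any tractable choice model can be plugged into the same algorithm. We show that this modularity is lost once the retailer also decides what to stock, and we measure the loss.

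\paragraph{Fundamental challenges.}
Assortment optimization under general choice models is hard to approximate, but that fact is of no use here, because the oracle solves exactly that problem. A lower bound has to come from coordinating customer types that are each easy on their own. It also has to cover every use of the capacity, including plans that stock some parts of the catalog in full and ignore others. When capacities are large, a fluid solution can be rounded almost without loss, so a lower bound of square-root order has to come from the randomness of demand. On the algorithmic side, we need one stocking rule that works both when most products cannot be stocked at all and when all of them can be stocked in depth.

\subsection{Our Contributions}

Two parameters govern the problem. With $n$ products, $L$ warehouses, smallest capacity $K^{\min}$ and smallest supply $C_{\min}$, the \emph{capacity ratio} is $\kappa=\min\{K^{\min}/n,\,C_{\min}/L\}$. The \emph{profit ratio} $\rho$ is the largest ratio between two positive profits of the same customer type.

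\begin{theorem}[Approximation Thresholds]\label{thm:main}
Suppose that $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Given an assortment oracle, the best approximation ratio achievable for \PPF{} in polynomial time is
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $(1+o(1))\kappa$ as $\kappa\to0$, and $1-\Theta(1/\sqrt\kappa)$ as $\kappa\to\infty$, over instances with general choice models and capacity ratio at least $\kappa$;
\item $\Theta(\kappa)$ for $\kappa\le1$, over instances with random utility models and capacity ratio at least $\kappa$;
\item $\Theta(1/(1+\log\rho))$, over instances with random utility models and profit ratio at most $\rho$.
\end{enumerate}
\end{theorem}

Table~\ref{tab:main} lists the bounds behind this theorem. For small $\kappa$, apply the first two rows with the largest prime $q\le1/\kappa$, which is $(1-o(1))/\kappa$ by the prime number theorem.

\begin{table}[h]
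\centering\small
\caption{Approximation ratios and matching hardness for \PPF.}\label{tab:main}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\toprule
Choice model & Regime & Algorithm & NP-hardness\\
\midrule
General & $\kappa=1/q$ & $\kappa/(1+\sqrt\kappa)^2$ (Thm.~\ref{thm:alg}) & $\kappa+\epsilon$ (Thm.~\ref{thm:small})\\
Random utility & $\kappa=1/q$ & $\kappa/(1+\sqrt\kappa)^2$ (Thm.~\ref{thm:alg}) & $20\kappa$ (Thm.~\ref{thm:small})\\
General & $\kappa>1$ & $1-1/\sqrt\kappa$ (Thm.~\ref{thm:alg}) & $1-c_0/\sqrt\kappa$ (Thm.~\ref{thm:large})\\
Random utility & $\rho\ge2$ & $(1/4-\epsilon)/(2+\ln\rho)$ (Thm.~\ref{thm:rum}) & $14/\log_2\rho$ (Thm.~\ref{thm:rho})\\
\bottomrule
\end{tabular}

\smallskip
{\footnotesize Here $q$ is an odd prime and $c_0>0$ is an absolute constant. The algorithms allow any network, both kinds of constraints, and non-stationary arrivals. The hard instances have one warehouse and product-only prices.}
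\end{table}

\paragraph{Comparison to prior work.}
For general choice models and $m$ customer types, \citet{fet} obtain $1-2\sqrt{m/\kappa}$, and $1-2/\sqrt\kappa$ under stationary arrivals. Our algorithm improves both bounds, removes the dependence on $m$, and has a positive guarantee for every $\kappa$. For a single warehouse with product-only prices, \citet{fhz} recently obtained a ratio of $0.486\alpha$, where $\alpha$ is the ratio achievable for the single-period problem of choosing a catalog and customizing it to each type. Since $\alpha\ge\min\{1,\kappa\}$ by random selection, their bound is stronger than ours in that setting for intermediate $\kappa$. Our hard instances in the first, second and fourth rows of Table~\ref{tab:main} are instances of exactly this single-period problem. Thus $\alpha$ is not a constant for general choice models, whatever oracle is available for a single type.

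\paragraph{Algorithms (Sections~\ref{sec:general} and~\ref{sec:rum}).}
We use one fluid solution to split the network into single-resource problems, and then allocate stock among them by a minimum-cost flow. This algorithm has no tuning parameter. For random utility models, we instead choose the stock by maximizing the profit of a clairvoyant retailer, which is submodular.

\paragraph{No constant factor (Section~\ref{sec:rho}).}
We construct ranking models in which cheap products cannibalize expensive ones unless the stocked products encode consistent labels of a label cover instance. A second reduction rules out a constant factor for the nested logit model with a single nest.

\paragraph{Optimality at both ends (Sections~\ref{sec:small} and~\ref{sec:large}).}
For small $\kappa$, each type sees the stock as a subset of a finite affine space. A good placement appears as a hyperplane, while every placement in a bad instance appears pseudorandom. We design a ranking model whose revenue separates the two by a factor of order $1/\kappa$. For large $\kappa$, we show that it is hard to pool the risk of random demand.

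\subsection{Related Literature}

\citet{bai} introduced joint stocking and assortment personalization with one warehouse, and \citet{sun} improved their MNL guarantee. The single-period problem is due to \citet{et}. Under MNL it has a $(1/2-\epsilon)$-approximation \citep{udwani} and a $1/2$-approximation \citep{eh}. The latter rests on the fact that correlating the availability of products gains at most a factor of two under MNL. Our single-period reductions use choice models for which this correlation gap \citep{adsy} is large.

Our algorithms combine known tools. Decomposition by resource is standard in network revenue management \citep{lvr}. Lemma~\ref{lem:single} adapts the magician argument of \citet{alaei} to a resource with spare stock. Stock levels made of a baseline plus a multiple of demand appear in \citet{fet} and \citet{fhz}. The dual proof of submodularity in Lemma~\ref{lem:surrogate} follows \citet{bai} and \citet{fet}. Clairvoyant benchmarks are studied by \citet{gb}. Guarantees that are logarithmic in the price ratio are known for static assortments \citep{afls,bj} and for stocking without personalization \citep{als}.

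For the lower bounds, geometrically spaced prices come from the reduction of \citet{afls} for a single customer, and comparing several neighbors of a label cover vertex follows \citet{feige}. Section~\ref{sec:small} starts from the theorem of \citet{chan} and uses the norms of \citet{gowers}. Section~\ref{sec:large} turns the square-root pooling effect of \citet{eppen} into a source of hardness.

\subsection{Outline}

Section~\ref{sec:form} states the model. Sections~\ref{sec:general} and~\ref{sec:rum} give the algorithms, and Sections~\ref{sec:rho}--\ref{sec:large} give the lower bounds. Section~\ref{sec:concl} concludes. The remaining proofs are in the appendices.

\section{Problem Formulation}\label{sec:form}

We use the model of \citet{fet}. There are $n$ products $i$, $L$ warehouses $\ell$, $m$ customer types $j$, and $T$ periods. In period $t$, independently of other periods, at most one customer arrives, and her type is $j$ with probability $\lambda_{jt}$. We write $\tau_j=\sum_t\lambda_{jt}$ and assume $\tau_j>0$. A type-$j$ customer who is offered the assortment $S$ buys $i\in S$ with probability $\phi_{ij}(S)$, and buys nothing with the remaining probability. Shipping her purchase from $\ell$ earns $r_{ij}^\ell$, which may be negative.

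A \emph{pair} $e=(i,\ell)$ consists of a product and a warehouse. A \emph{placement} $c$ assigns an integer stock $c_e=c_i^\ell\ge0$ to each pair. It is feasible if $\sum_ic_i^\ell\le K^\ell$ for every $\ell$ and $\sum_\ell c_i^\ell\le C_i$ for every $i$. Capacities $K^\ell$ and supplies $C_i$ are positive integers or infinite, and we assume that $\kappa$ is finite. A policy observes the type of each customer, offers only products in stock, and fulfills every purchase. The \PPF{} problem asks for a feasible placement and a policy with the largest expected profit, denoted by $\OPT$. Stocking more than $T$ units of a pair is never useful.

A \emph{general choice model} is one that is weakly substitutable: $\phi_{ij}(S')\le\phi_{ij}(S)$ whenever $i\in S\subseteq S'$. In a \emph{random utility model}, the customer draws a random strict ranking of the products and the no-purchase option, and takes the best available alternative. The products ranked above the no-purchase option are \emph{acceptable}. We assume that choice probabilities can be evaluated in polynomial time. We also assume an \emph{assortment oracle}, which maximizes $\sum_{i\in S}b_i\phi_{ij}(S)$ over $S$ for any type $j$ and rewards $b$.

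\paragraph{Fluid approximation.}
A \emph{plan} consists of nonnegative variables $w_j(S)$ and $y_{ij}^\ell$ with
\[
\sum_Sw_j(S)=\tau_j\quad\forall j,\qquad \sum_\ell y_{ij}^\ell\le\sum_S\phi_{ij}(S)\,w_j(S)\quad\forall i,j.
\]
We may take $y_{ij}^\ell=0$ whenever $r_{ij}^\ell\le0$. The \emph{load} of $e=(i,\ell)$ is $z_e=\sum_jy_{ij}^\ell$, and its \emph{planned profit} is $\Pi_e=\sum_jr_{ij}^\ell y_{ij}^\ell$. Let $\LP(c)$ be the maximum of $\sum_e\Pi_e$ over plans with $z\le c$. Let $\LP^*$ be the maximum over plans whose loads satisfy the capacity and supply constraints. The expected offers and sales of any policy form a plan. Hence no policy earns more than $\LP(c)$ from the placement $c$, and $\OPT\le\LP^*$. With the oracle, both programs can be solved in polynomial time, with solutions of polynomial support \citep[Sections~3 and~4]{fet}. We also use the following sampling lemma.

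\begin{lemma}[\citealp{fns}; see \citealp{fet}, Lemma~6.1]\label{lem:sample}
Fix a type $j$, a distribution over assortments $S$ that can be sampled in polynomial time, and a set $O$ of products. In polynomial time, we can sample a subset of $O$ to offer so that each $i\in O$ is bought with probability exactly $\E[\phi_{ij}(S)]$.
\end{lemma}

\paragraph{Hardness.}
We say that a class of instances has \emph{gap} $\alpha$ if it is NP-hard to distinguish $\OPT\ge\nu$ from $\OPT\le\alpha\nu$, where $\nu$ is part of the input. In our instances the realized profit is $O(\nu)$, so the expected profit of a policy can be estimated by simulation. A gap $\alpha$ therefore excludes every constant ratio above $\alpha$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

In all of our hard instances, each type considers a number of products that is bounded in terms of the target gap. Other products are never bought by this type and do not affect its choices. The oracle, and any constrained version of it, can therefore be implemented by enumeration. We call an instance \emph{basic} if, in addition, it has one warehouse of capacity $K$, unlimited supplies, stationary arrivals, and profits that depend only on the product. For basic instances, $\kappa=K/n$.

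\section{An Approximation Algorithm Under a General Choice Model}\label{sec:general}

\begin{theorem}\label{thm:alg}
Under a general choice model and non-stationary arrivals, we can compute in polynomial time a feasible placement and a policy with expected profit at least
\[
\max\left\{\frac{\kappa}{(1+\sqrt\kappa)^2},\ 1-\frac1{\sqrt\kappa}\right\}\LP^*.
\]
\end{theorem}

\subsection{The Decomposition Policy}

Fix a plan. To each pair $e=(i,\ell)$ we attach a single-resource problem. In period $t$, a request worth $r_{ij}^\ell$ arrives with probability $p^e_{jt}=\lambda_{jt}y_{ij}^\ell/\tau_j$, and it may be accepted or rejected. The requests have expected number $z_e$ and expected total worth $\Pi_e$. The value functions satisfy $J^e_{T+1}(x)=J^e_t(0)=0$ and
\[
J_t^e(x)=J_{t+1}^e(x)+\sum_jp^e_{jt}\bigl(r_{ij}^\ell-J^e_{t+1}(x)+J^e_{t+1}(x-1)\bigr)^+\qquad(x\ge1).
\]
We write $J^e=J_1^e$. This function is nondecreasing, constant for $x\ge T$, and concave \citep{lh}. Let $P_{ij}=\sum_S\phi_{ij}(S)w_j(S)/\tau_j$.

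\medskip\noindent\rule{\textwidth}{0.4pt}
\textbf{Policy 1: Decomposition Policy.} When a type-$j$ customer arrives in period $t$:
\begin{enumerate}[itemsep=0pt]
\item Independently for each product $i$ with $P_{ij}>0$, draw $\ell_i=\ell$ with probability $y_{ij}^\ell/(\tau_jP_{ij})$. With the remaining probability, draw no warehouse.
\item Call $i$ \emph{open} if it drew a warehouse, the pair $e=(i,\ell_i)$ has $x\ge1$ units left, and $r_{ij}^{\ell_i}\ge J^e_{t+1}(x)-J^e_{t+1}(x-1)$.
\item By Lemma~\ref{lem:sample}, offer a random set of open products so that each open $i$ is bought with probability $P_{ij}$. Ship a purchase of $i$ from $\ell_i$.
\end{enumerate}
\noindent\rule{\textwidth}{0.4pt}

\begin{lemma}\label{lem:decomp}
For any plan and any placement $c$, Policy 1 earns $\sum_eJ^e(c_e)$ in expectation.
\end{lemma}
\begin{proof}
Condition on the history before period $t$. If the optimal single-resource policy would accept type $j$ at the current stock of $e$, then $e$ makes a sale to type $j$ with probability $\lambda_{jt}\cdot y_{ij}^\ell/(\tau_jP_{ij})\cdot P_{ij}=p^e_{jt}$. Otherwise it makes no such sale. Thus the stock and the profit of each pair have the same law as under the optimal single-resource policy.
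\end{proof}

The next lemma, proved in Appendix~\ref{app:single}, gives the stock that a pair needs in order to collect a given share of its planned profit.

\begin{lemma}\label{lem:single}
Let $\gamma\in(0,1)$. If $x$ is a positive integer with
$x\ge\min\bigl\{\frac{\gamma z_e}{1-\gamma},\ \gamma z_e+\frac{\gamma}{1-\gamma}\bigr\}$, then $J^e(x)\ge\gamma\Pi_e$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:alg}}

We take an optimal plan for $\LP^*$, choose a feasible placement that maximizes $\sum_eJ^e(c_e)$, and run Policy 1. Choosing the placement is a minimum-cost flow problem. Product $i$ supplies at most $C_i$ units and warehouse $\ell$ receives at most $K^\ell$ units. They are joined by $T$ unit arcs with the nonincreasing gains $J^e(x)-J^e(x-1)$. Extend $J^e$ to real arguments by linear interpolation. By the integrality of flows, our placement is at least as good as every fractional feasible placement, so it suffices to exhibit a good fractional one.

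Put $u=1/\sqrt\kappa$, so that $n\le u^2K^\ell$ and $L\le u^2C_i$ for all $\ell$ and $i$. We check the capacity constraints below. The supply constraints follow in the same way, with $L$ and $C_i$ in place of $n$ and $K^\ell$.

\medskip\noindent\emph{Case 1 ($u<1$).} Let $\gamma=1-u$ and $\bar c_e=1+\lfloor\gamma z_e+\gamma/(1-\gamma)\rfloor\le\gamma z_e+1/u$. Warehouse $\ell$ receives at most $\gamma K^\ell+n/u\le K^\ell$ units, so $\bar c$ is feasible. By Lemma~\ref{lem:single}, its value is at least $(1-u)\LP^*$.

\medskip\noindent\emph{Case 2 ($u+u^2\ge1$).} Let $\gamma=u/(1+u)$ and $\bar c_e=1+\lfloor uz_e\rfloor$. Since $\gamma/(1-\gamma)=u$, Lemma~\ref{lem:single} gives $J^e(\bar c_e)\ge\gamma\Pi_e$. Warehouse $\ell$ receives at most $n+uK^\ell\le(u+u^2)K^\ell$ units, so $\bar c/(u+u^2)$ is fractionally feasible. By concavity, its value is at least $\gamma\LP^*/(u+u^2)=\LP^*/(1+u)^2$.

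\medskip
If $u+u^2<1$, then Case 1 applies, and $(1-u)(1+u)^2=1+u(1-u-u^2)\ge1$. Hence the ratio is always at least $(1+u)^{-2}=\kappa/(1+\sqrt\kappa)^2$, and it is always at least $1-u$. \qed

\section{A Logarithmic Approximation Under Random Utility Models}\label{sec:rum}

\begin{theorem}\label{thm:rum}
Under random utility models and non-stationary arrivals, for every fixed $\epsilon>0$, we can compute a $\frac{1/4-\epsilon}{2+\ln\rho}$-approximation for \PPF{} in polynomial time.
\end{theorem}

\subsection{A Clairvoyant Surrogate for the Fluid Optimum}

For prices $\mu\ge0$ on the pairs, let $b_{ij}(\mu)=\max_\ell(r_{ij}^\ell-\mu_i^\ell)^+$. Let $A_j$ be the random set of acceptable products of type $j$, and define
\[
R_j(\mu)=\max_S\sum_{i\in S}\phi_{ij}(S)\,b_{ij}(\mu),\qquad \bar R_j(\mu)=\E\Bigl[\max_{i\in A_j}b_{ij}(\mu)\Bigr],
\]
where an empty maximum is zero. Dualizing the constraints $z\le c$ gives the first identity below, and the second defines our surrogate:
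\[
\LP(c)=\min_{\mu\ge0}\Bigl\{c\cdot\mu+\sum_j\tau_jR_j(\mu)\Bigr\},\qquad g(c)=\min_{\mu\ge0}\Bigl\{c\cdot\mu+\sum_j\tau_j\bar R_j(\mu)\Bigr\}.
\]

\begin{lemma}\label{lem:sandwich}
For every placement $c$, we have $\LP(c)\le g(c)\le(2+\ln\rho)\LP(c)$.
\end{lemma}
\begin{proof}
A purchased product is acceptable, so $R_j\le\bar R_j$, which gives the first inequality.

For the second, fix $j$ and $\mu$, and let the positive profits of type $j$ lie in $[a,\rho a]$. Put $B_\theta=\{i:b_{ij}(\mu)>\theta\}$. Offering $B_\theta$ shows that $\theta\,\Prb(A_j\cap B_\theta\ne\varnothing)\le R_j(\mu)$. If $r_{ij}^\ell-2\mu_i^\ell>\theta\ge0$, then $r_{ij}^\ell-\mu_i^\ell$ exceeds both $\theta$ and $r_{ij}^\ell/2\ge a/2$. Therefore
\[
\bar R_j(2\mu)\le\int_0^{\rho a}\Prb\bigl(A_j\cap B_{\max\{\theta,a/2\}}\ne\varnothing\bigr)\,d\theta\le\int_0^{\rho a}\frac{R_j(\mu)\,d\theta}{\max\{\theta,a/2\}}=(1+\ln2\rho)R_j(\mu).
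\]
Take $\mu$ optimal for $\LP(c)$ and use $2\mu$ in the definition of $g(c)$. Both $2$ and $1+\ln2\rho$ are at most $2+\ln\rho$.
\end{proof}

The following lemma is proved in Appendix~\ref{app:surrogate}.

\begin{lemma}\label{lem:surrogate}
The function $g$ is nondecreasing, has $g(0)=0$, and can be evaluated in polynomial time. It is DR-submodular: $g(c+\one_e)-g(c)\le g(c'+\one_e)-g(c')$ whenever $c'\le c$.
\end{lemma}

\subsection{The Algorithm for Theorem~\ref{thm:rum}}

Create $T$ copies of each pair. By Lemma~\ref{lem:surrogate}, $g$ induces a monotone submodular function on the copies, and the capacity and supply constraints are two partition matroids. Such a function can be maximized over two matroids within a factor of $1/2-\epsilon$ in polynomial time \citep{lsv}. By Lemma~\ref{lem:sandwich}, the resulting placement $c$ satisfies $g(c)\ge(1/2-\epsilon)\OPT$, and so $\LP(c)\ge(1/2-\epsilon)\OPT/(2+\ln\rho)$.

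Run Policy 1 with an optimal plan for $\LP(c)$. Since $z_e\le c_e$, Lemma~\ref{lem:single} with $\gamma=1/2$ gives $J^e(c_e)\ge\Pi_e/2$. This also holds if $c_e=0$, because then $\Pi_e=0$. By Lemma~\ref{lem:decomp}, the policy earns at least $\LP(c)/2$. \qed

\section{Hardness of Constant-Factor Approximation}\label{sec:rho}

\begin{theorem}\label{thm:rho}
For every $\rho\ge2$, basic instances with $T=1$, random utility models, and profit ratio at most $\rho$ have gap $14/\log_2\rho$.
\end{theorem}

\begin{theorem}\label{thm:nested}
For every $\epsilon>0$, instances with $T=1$, unit supplies, unlimited capacities, and nested logit models with a single nest of dissimilarity parameter $1/2$ have gap $\epsilon$.
\end{theorem}

The assortment problem for the models in Theorem~\ref{thm:nested} is solvable in polynomial time for any number of products \citep{dgt}. We prove Theorem~\ref{thm:rho} here and Theorem~\ref{thm:nested} in Appendix~\ref{app:nested}.

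\subsection{Label Cover}

A label cover instance consists of a simple biregular bipartite graph on $U\cup V$, alphabets $\Sigma_U$ and $\Sigma_V$, and a map $\pi_{uv}:\Sigma_V\to\Sigma_U$ for each edge. A labeling $f$ satisfies the edge $uv$ if $\pi_{uv}(f(v))=f(u)$. By biregularity, a uniform $u\in U$ and a uniform neighbor of $u$ form a uniform edge.

\begin{theorem}[\citealp{almss,raz}; see \citealp{feige} for regularity]\label{thm:lc}
For every $\delta>0$, it is NP-hard to distinguish instances in which some labeling satisfies all edges from instances in which every labeling satisfies at most a $\delta$ fraction of the edges. The degrees and alphabet sizes depend only on $\delta$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:rho}}

\paragraph{Instance construction.}
Let $h=1+\lfloor\log_2\rho\rfloor$ and $\delta=1/(2h^5)$. For each \emph{level} $s\in\{1,\dots,h\}$, each $v\in V$ and each $a\in\Sigma_V$, there is a product $(s,v,a)$ with price $2^s$. The capacity is $K=h|V|$. The type of the customer is a uniform $u\in U$ together with independent uniform neighbors $v_1,\dots,v_h$ of $u$. This type considers the products $(s,v_s,a)$, and we call $\pi_{uv_s}(a)$ the \emph{projection} of such a product.

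The customer draws her own level $s$ with probability $2^{-s}$, and with the remaining probability she buys nothing. She also draws a uniformly random set $Z\subseteq\Sigma_U$. She accepts the considered products of level $s$ with projection in $Z$, and those of lower levels with projection outside $Z$. She buys the cheapest acceptable product on offer, breaking ties in a fixed order. This is a random utility model.

\paragraph{Completeness.}
Let $f$ satisfy all edges. Stock and offer all products $(s,v,f(v))$. The stocked products that a type considers all have projection $f(u)$. A customer of level $s$ with $f(u)\in Z$ therefore pays $2^s$, and $\OPT\ge h/2$.

\paragraph{Soundness.}
Fix a placement, and let $X_{s,v}$ be the set of labels $a$ such that $(s,v,a)$ is stocked. For a given type, call level $s$ \emph{heavy} if $|X_{s,v_s}|>h$, and \emph{light} otherwise. Since $\sum_s\E|X_{s,v_s}|\le h$, the expected number of heavy levels is at most one. A type \emph{clashes} if it considers two stocked products of different light levels with the same projection.

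Two fixed levels $s\ne s'$ cause a clash with probability at most $h^2\delta$. To see this, label each $v$ by a random element of $X_{s,v}$. Label each $u$ by the projection of a random element of $X_{s',v'}$, where $v'$ is a random neighbor of $u$. Use an arbitrary label when a set is empty. The expected fraction of satisfied edges is at least the clash probability divided by $h^2$. Hence a type clashes with probability at most $h^4\delta$.

A product of level $s$ is acceptable only to customers of level at least $s$, who have probability less than $2^{1-s}$. So each level contributes at most $2$ to the revenue of any assortment. Now take a type that does not clash and any assortment of stocked products. Let $s_1<s_2<\cdots$ be the light levels at which a considered product is offered, and pick one such product at each. Their projections $\sigma_1,\sigma_2,\dots$ are distinct. A customer who buys at level $s_t$ has level at least $s_t$ and rejects the cheaper products that we picked, so $\sigma_1,\dots,\sigma_{t-1}\in Z$. Level $s_t$ thus contributes at most $2\cdot2^{-(t-1)}$, and the light levels contribute at most $4$ in total. Adding the heavy levels and the clashing types gives
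\[
\OPT\le4+2+2h\cdot h^4\delta=7.
\]
The gap is $14/h\le14/\log_2\rho$. \qed

\section{Hardness Under Small Capacities}\label{sec:small}

The reduction above uses a capacity ratio that is much smaller than its gap. We now make the two match.

\begin{theorem}\label{thm:small}
Let $q$ be an odd prime and let $\epsilon>0$. Basic instances with $T=1$ and $K/n=1/q$ have
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item gap $1/q+\epsilon$ under general choice models, even if all prices equal one;
\item gap $20/q$ under random utility models.
\end{enumerate}
\end{theorem}

Stocking $K$ products chosen uniformly at random achieves the ratio $K/n$ on such instances, by weak substitutability. Part (a) shows that no efficient algorithm improves on this. It also shows that Theorem~\ref{thm:rum} does not extend to general choice models.

\subsection{Preliminary Lemmas}

\begin{theorem}[\citealp{chan}]\label{thm:chan}
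Let $G$ be a finite abelian group and let $k\ge3$. Let $\mathcal H$ be a proper subgroup of $G^k$ such that any two coordinates of a uniform element of $\mathcal H$ are independent and uniform on $G$. An instance consists of disjoint sets of variables $V_1,\dots,V_k$ and a list of constraints $Q=(v,a)$, with $v\in V_1\times\dots\times V_k$ and $a\in G^k$. An assignment $f$ of elements of $G$ to the variables satisfies $Q$ if $f_Q:=(f(v_x)-a_x)_{x=1}^k$ lies in $\mathcal H$. For every $\eta>0$, it is NP-hard to distinguish the following cases.
\begin{itemize}[itemsep=0pt]
\item \textup{Yes:} some assignment satisfies at least a $1-\eta$ fraction of the constraints.
\item \textup{No:} every assignment satisfies at most a $|\mathcal H|/|G|^k+\eta$ fraction of the constraints.
\end{itemize}
\end{theorem}

We take $G=\F_q$ and $k=q^D$ for a large constant $D$. We index the coordinates by $x\in\F_q^D$, and let $\mathcal H$ be the group of affine functions from $\F_q^D$ to $\F_q$.

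We modify the distribution of a random constraint $Q$ in two ways. First, we replace a variable that occurs in $d$ constraints by $d$ copies, and let each constraint use independent uniform copies of its variables. Then all sets $V_x$ have the same size, and $v_x$ is uniform in $V_x$. An assignment to the copies acts as a randomized assignment to the original variables, so both cases are preserved. Second, we add a uniform element of $\mathcal H$ to $a$, which does not affect whether $Q$ is satisfied.

\paragraph{Products and types.}
There is a product $(v,b)$ for each variable $v$ and each $b\in\F_q$. The capacity $K$ is the number of variables, so $K/n=1/q$. The type of the customer is the random constraint $Q$. This type considers the products $(v_x,b)$, which we identify with the points $(x,b-a_x)$ of $\Omega=\F_q^D\times\F_q$. A line in $\Omega$ is \emph{vertical} if $x$ is constant along it. By a \emph{hyperplane} we mean the graph of a function in $\mathcal H$; it has $k$ points.

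Since $T=1$, a placement is a set $X$ of at most $K$ products. Let $X_v=\{b:(v,b)\in X\}$, and let $X_Q\subseteq\Omega$ be the stocked points of type $Q$. In the Yes case, stocking the products $(v,f(v))$ makes $X_Q$ a hyperplane with probability at least $1-\eta$. For an arbitrary placement, define
\[
\psi_Q(x,b)=\psi_Q(x)=\frac{|X_{v_x}|}{q},\qquad\omega_Q=\frac1k\sum_x|X_{v_x}|.
\]
We have $\omega_Q\le q$ and $\E[\omega_Q]\le1$. The function $\psi_Q$ records how unevenly the capacity is spread. We have no control over it, but we can control the remainder $\one_{X_Q}-\psi_Q$.

For $s\ge2$, the Gowers norm of $F:\Omega\to\mathbb R$ is given by
\[
\|F\|_{U^s}^{2^s}=\E_{p,d_1,\dots,d_s\in\Omega}\prod_{I\subseteq\{1,\dots,s\}}F\Bigl(p+\sum_{t\in I}d_t\Bigr).
\]
We use two standard facts \citep[see][Chapter~11]{tv}. First, this is a norm, and it is at least $|\E_p[F(p)\chi(p)]|$ for every character $\chi$ of $\Omega$. Second, functions $F_0,\dots,F_{q-1}:\Omega\to[-1,1]$ satisfy the generalized von Neumann inequality
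\begin{equation}\label{eq:gvn}
\Bigl|\E_{p,p'\in\Omega}\prod_{t=0}^{q-1}F_t\bigl(p+t(p'-p)\bigr)\Bigr|\le\min_t\|F_t\|_{U^{q-1}}.
\end{equation}
Put $\Delta_Q=\|\one_{X_Q}-\psi_Q\|_{U^{q-1}}$. The next lemma is proved in Appendix~\ref{app:uniform}.

\begin{lemma}\label{lem:uniform}
Let $\delta>0$. If $D$ is large enough, and $\eta$ is small enough given $D$, then in the No case every placement satisfies $\E[\Delta_Q]\le\delta$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:small}(a)}

All prices are one. If the offered points of $\Omega$ lie in a common hyperplane, the customer buys each of them with probability $1/k$. Otherwise she buys nothing. This model is weakly substitutable. The best revenue from type $Q$ is $\max_B|X_Q\cap B|/k$, where $B$ ranges over hyperplanes. In the Yes case, $\OPT\ge1-\eta$.

The indicator of a hyperplane is an average of $q$ characters, each multiplied by a complex number of modulus one. Hence
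\[
\frac{|X_Q\cap B|}k=q\,\E_p[\one_B\psi_Q]+q\,\E_p[\one_B(\one_{X_Q}-\psi_Q)]\le\frac{\omega_Q}q+q\Delta_Q.
\]
In the No case, Lemma~\ref{lem:uniform} gives $\OPT\le1/q+q\delta$. Taking $\delta$ and $\eta$ small proves the claim. \qed

\subsection{Proof of Theorem~\ref{thm:small}(b)}

\paragraph{Instance construction.}
Put $M=kq$ and fix a bijection $\iota:\F_q^D\times\F_q\to\{1,\dots,kq\}$. For $v\in V_x$, the product $(v,b)$ has price $M^{\iota(x,b)}$. Thus, for each type, the points $p\in\Omega$ have distinct prices $r(p)$, any two of which differ by a factor of at least $M$.

The customer \emph{targets} the point $p$ with probability $1/r(p)$, and with the remaining probability she buys nothing. She marks the vertical line through $p$. She also marks each other line through $p$ independently with probability $\theta=q/(2k)$. She accepts $p$ and all cheaper points on marked lines, and buys the cheapest acceptable product on offer. This is a random utility model.

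For $S\subseteq\Omega$, let $S^\circ$ contain the cheapest point of $S$ on each vertical line that meets $S$. Let $N_p(S)$ be the number of nonvertical lines through $p$ that contain a point of $S$ cheaper than $p$. A customer who targets $p$ buys it with probability $(1-\theta)^{N_p(S)}$ if $p\in S^\circ$, and never otherwise. If she buys something else, she pays at most $r(p)/M$, and all such purchases together contribute at most $kq/M=1$. So the revenue of $S$ satisfies
\begin{equation}\label{eq:rev}
0\le\mathrm{Rev}(S)-\sum_{p\in S^\circ}(1-\theta)^{N_p(S)}\le1.
\end{equation}
Call a set \emph{thin} if it has at most one point on each vertical line. In this subsection, $\ell$ denotes a line. On a line that meets a thin set $Y$, every point of $Y$ except the cheapest has a cheaper one. Therefore
\begin{equation}\label{eq:lines}
\sum_{p\in Y}N_p(Y)=\sum_\ell(|Y\cap\ell|-1)^+=\sum_{\substack{p,p'\in Y\\p\ne p'}}\frac1{|Y\cap\ell(p,p')|},
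\end{equation}
where $\ell(p,p')$ is the line through $p$ and $p'$, and the last sum is over ordered pairs.

\paragraph{Completeness.}
If $Y$ is a hyperplane, then \eqref{eq:lines} equals $k(k-1)/q$. By \eqref{eq:rev}, we have $\mathrm{Rev}(Y)\ge\sum_{p\in Y}(1-\theta N_p(Y))\ge k/2$. Hence $\OPT\ge(1-\eta)k/2$ in the Yes case.

\paragraph{Soundness.}
The pairs of a hyperplane are packed into few lines, which limits cannibalization. The key lemma shows that no large thin subset of a pseudorandom set has this property. We fix $Q$ and drop it from $\psi_Q$, $\omega_Q$ and $\Delta_Q$.

\begin{lemma}\label{lem:key}
Every thin set $Y\subseteq X_Q$ satisfies
\[
\sum_{p\in Y}N_p(Y)\ge\frac{|Y|^2}{2+\omega}-\frac kq|Y|-q^32^qk^2\Delta.
\]
\end{lemma}
\begin{proof}
Write $p_t=p+t(p'-p)$. For $b=(b_2,\dots,b_{q-1})\in\{0,1\}^{q-2}$, let $\Gamma(b)=1/(2+\sum_tb_t)$. Extend $\Gamma$ multilinearly to $[0,1]^{q-2}$ by
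\[
\Gamma(\xi)=\sum_b\Gamma(b)\prod_{t:\,b_t=1}\xi_t\prod_{t:\,b_t=0}(1-\xi_t).
\]
Since $Y\subseteq X_Q$, equation \eqref{eq:lines} gives
\[
\sum_{p\in Y}N_p(Y)\ge\sum_{p,p'\in Y}\Gamma\bigl(\one_{X_Q}(p_2),\dots,\one_{X_Q}(p_{q-1})\bigr)-\frac{|Y|}2,
\]
where the last term accounts for $p=p'$. Expand $\Gamma$ into its $2^{q-2}$ products, and replace $\one_{X_Q}$ by $\psi$ one factor at a time. By \eqref{eq:gvn} with $F_0=F_1=\one_Y$, each replacement changes the sum by at most $|\Omega|^2\Delta=q^2k^2\Delta$. The total change is at most $q^32^qk^2\Delta$.

By Jensen's inequality, $\Gamma(\xi)\ge1/(2+\sum_t\xi_t)$. Project $Y$ to $\F_q^D$, which is injective because $Y$ is thin. For a line $\ell$ of $\F_q^D$, let $s_\ell$ be the number of projected points on $\ell$, and let $\psi(\ell)=\sum_{x\in\ell}\psi(x)$. Dropping the terms with $p=p'$, we obtain
\[
\sum_{p,p'\in Y}\Gamma\bigl(\psi(p_2),\dots,\psi(p_{q-1})\bigr)\ge\sum_\ell\frac{s_\ell(s_\ell-1)}{2+\psi(\ell)}.
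\]
Each point of $\F_q^D$ lies on $\Lambda=(k-1)/(q-1)$ lines, and there are $k\Lambda/q$ lines in all. Hence $\sum_\ell s_\ell=\Lambda|Y|$ and $\sum_\ell(2+\psi(\ell))=(2+\omega)k\Lambda/q$. By the Cauchy--Schwarz inequality,
\[
\sum_\ell\frac{s_\ell(s_\ell-1)}{2+\psi(\ell)}\ge\frac{q\Lambda}k\cdot\frac{|Y|^2}{2+\omega}-\frac{\Lambda|Y|}2.
\]
Finally, $k\ge q$ implies both $q\Lambda\ge k$ and $(\Lambda+1)/2\le k/q$.
\end{proof}

Take any $S\subseteq X_Q$ and $y\ge0$, and let $Y_y=\{p\in S^\circ:N_p(S)\le y\}$. This set is thin, and $N_p(Y_y)\le y$ for each of its points. The left side of Lemma~\ref{lem:key} is thus at most $y|Y_y|$. Solving the quadratic inequality and using $2+\omega\le2q$ gives
\[
|Y_y|\le(2+\omega)\Bigl(y+\frac kq\Bigr)+\beta k\sqrt\Delta,\qquad\text{where }\beta=\sqrt{2q^42^q}.
\]
Since $(1-\theta)^N\le\int_N^\infty\theta e^{-\theta y}\,dy$ and $1/\theta=2k/q$, inequality \eqref{eq:rev} yields
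\[
\mathrm{Rev}(S)\le1+\int_0^\infty\theta e^{-\theta y}|Y_y|\,dy\le1+\frac{3(2+\omega)k}q+\beta k\sqrt\Delta.
\]
We now average over $Q$. In the No case, Lemma~\ref{lem:uniform} and Jensen's inequality give $\OPT\le1+9k/q+\beta k\sqrt\delta$. The constant $\beta$ depends only on $q$. We can therefore choose $\delta$, then $D$, then $\eta\le1/20$, so that this bound is at most $9.5k/q$. In the Yes case, $\OPT\ge0.475k$. The gap is $20/q$. \qed

\section{Hardness Under Large Capacities}\label{sec:large}

A square-root loss relative to the fluid bound follows from the variance of demand alone. We show that a loss of this order is also unavoidable for efficient algorithms relative to the true optimum.

\begin{theorem}\label{thm:large}
There is an absolute constant $c_0>0$ such that, for every $\kappa\ge1$, basic instances with general choice models, unit prices, and $K/n\ge\kappa$ have gap $1-c_0/\sqrt\kappa$.
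\end{theorem}

\subsection{Proof of Theorem~\ref{thm:large}}

\paragraph{Instance construction.}
Take a label cover instance with $\delta=10^{-5}$, and let $d$ be the degree of the vertices in $V$. For each $g=(u,\sigma)\in U\times\Sigma_U$, there are two \emph{twin} products $(g,+)$ and $(g,-)$. Let $b=\lceil64\kappa|\Sigma_U|\rceil$ and $K=T=2b|U|$. Then $K/n=b/|\Sigma_U|\ge\kappa$.

In every period a customer arrives, and her type is a uniform $v\in V$. She considers the products in the \emph{blocks}
\[
B_{v,a}=\{(u,\pi_{uv}(a),\pm):u\text{ is adjacent to }v\},\qquad a\in\Sigma_V,
\]
each of which has $2d$ products. If the offered products that she considers lie in one block, she buys each of them with probability $1/(2d)$. Otherwise she buys nothing. This model is weakly substitutable.

\paragraph{Completeness.}
Let $f$ satisfy all edges. Stock $b$ units of each product $(u,f(u),\pm)$, and offer type $v$ the part of $B_{v,f(v)}$ that is in stock. While it lasts, each stocked product sells with probability $1/(2|U|)$ per period. Its sales are therefore distributed as $\min\{Z,b\}$, where $Z$ is binomial with mean $b$. Since $\E(Z-b)^+=\E|Z-b|/2\le\sqrt b/2$, we have $\OPT\ge T(1-1/(2\sqrt b))$.

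\paragraph{Soundness.}
Fix a placement and a policy, and let $T-\Lambda$ be the expected sales. We show that $\Lambda\ge T/\sqrt b$.

An assortment that sells nothing can be replaced by the empty one. So we may assume that in each period the policy picks a label $a$ and offers a subset of $B_{v,a}$. We can think of the customer as drawing a uniform element of this block, and buying it if it is offered. Let $N_g^\pm$ be the number of draws of $(g,\pm)$, and let $c_g^\pm$ be its initial stock. Put
\[
N_g=N_g^++N_g^-,\qquad c_g=c_g^++c_g^-,\qquad\varepsilon_g=|N_g^+-c_g^+|+|N_g^--c_g^-|.
\]
The sales of a product are at most its draws and at most its stock. There are $T$ draws and at most $T$ units, so
\begin{equation}\label{eq:eps}
\sum_g\E[\varepsilon_g]\le2\Lambda.
\end{equation}

The policy has no influence on which twin is drawn. Indeed, the signs of the successive draws of $g$ can be read from an infinite sequence of fair coins. Let $P_g$ be the number of plus signs among the first $c_g$ of these coins. Then
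\[
|P_g-c_g^+|\le|P_g-N_g^+|+|N_g^+-c_g^+|\le|N_g-c_g|+\varepsilon_g\le2\varepsilon_g.
\]
The variable $P_g$ is binomial with median $c_g/2$. A sum $W$ of $c_g$ fair signs has $\E W^2=c_g$ and $\E W^4\le3c_g^2$, so $\E|W|\ge\sqrt{c_g/3}$ by H\"older's inequality. Hence $\E|P_g-c_g^+|\ge\E|P_g-c_g/2|\ge\sqrt{c_g}/(2\sqrt3)$. This gives $\E[\varepsilon_g]\ge\sqrt{c_g}/7$, and by \eqref{eq:eps},
\begin{equation}\label{eq:pool}
\sum_g\sqrt{c_g}\le14\Lambda.
\end{equation}

Thus a small loss requires the stock to be concentrated on few products. We show that this is impossible when the label cover instance is far from satisfiable. Let $f(v)$ be a random label, distributed as the label that the policy picks in a uniformly random period given that type $v$ arrives. For $g=(u,\sigma)$, let $\nu_g$ be the probability that $\pi_{uv}(f(v))=\sigma$ for a uniform neighbor $v$ of $u$. Then $\sum_\sigma\nu_{(u,\sigma)}=1$, and biregularity gives $\E[N_g]=2b\nu_g$.

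Label each $u$ by the $\sigma$ that maximizes $\nu_{(u,\sigma)}$. By Theorem~\ref{thm:lc}, the average of these maxima is at most $\delta$. So for at least half of the vertices $u$, we have $\nu_{(u,\sigma)}\le2\delta$ for all $\sigma$. For the corresponding $g$,
\[
\sqrt{c_g}\ge\frac{\min\{c_g,2b\nu_g\}}{\sqrt{4b\delta}}\ge\frac{2b\nu_g-\E[\varepsilon_g]}{2\sqrt{b\delta}}.
\]
Summing over these $g$ and using \eqref{eq:eps} and \eqref{eq:pool}, we get $14\Lambda\ge(b|U|-2\Lambda)/(2\sqrt{b\delta})$.

Suppose that $\Lambda<T/\sqrt b=2|U|\sqrt b$. Since $b\ge64$, we have $2\Lambda\le b|U|/2$. It follows that $28|U|\sqrt b>|U|\sqrt b/(4\sqrt\delta)$, that is, $\sqrt\delta>1/112$. This contradicts $\delta=10^{-5}$, so $\OPT\le T(1-1/\sqrt b)$.

The ratio between the two cases is at most $1-1/(2\sqrt b)$. As $b\le65\kappa|\Sigma_U|$ and $|\Sigma_U|$ is an absolute constant, the theorem follows. \qed

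\section{Conclusion}\label{sec:concl}

An assortment oracle does not give a constant-factor approximation for joint stocking and personalization, even with one warehouse and random utility models. A constant factor is available when capacities and supplies allow a constant fraction of all product--warehouse pairs to be stocked. Under random utility, it is also available when the profit ratio is bounded. In each case we have determined the optimal dependence on the parameter.

Three questions remain open. We have not found the exact threshold for intermediate $\kappa$. The choice models in Theorem~\ref{thm:large} are not random utility models, so a faster rate may be possible in that class. Finally, parts (ii) and (iii) of Theorem~\ref{thm:main} restrict $\kappa$ and $\rho$ one at a time, and restricting both may allow a ratio of larger order than either of our guarantees.

\appendix

\section{Proof of Lemma~\ref{lem:single}}\label{app:single}

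Let $p_t=\sum_jp^e_{jt}$. We define a rule for unlimited stock and show that it never sells more than $x$ units. Let $W_t$ be the number of sales before period $t$. Put $F_t(s)=\Prb(W_t\le s)$ and $G_t(s)=\min\{\gamma,F_t(s)\}$. When $W_t=s$, the rule is \emph{active} with probability
\[
\frac{G_t(s)-G_t(s-1)}{F_t(s)-F_t(s-1)},
\]
and an active rule accepts any request. In each period, the rule is active with probability $\gamma$, independently of that period's request. So it earns $\gamma\Pi_e$, and $\E[W_t]\le\gamma z_e$. Moreover,
\begin{equation}\label{eq:cdf}
F_{t+1}(s)=F_t(s)-p_t\bigl(G_t(s)-G_t(s-1)\bigr).
\end{equation}
Let $s_t=\min\{s:F_t(s)\ge\gamma\}$. The rule is active only if $W_t\le s_t$, so it suffices to prove $s_t<x$. This is clear if $s_t=0$, so assume $s_t\ge1$.

First, $\Prb(W_t\ge s_t)>1-\gamma$. Markov's inequality therefore gives $s_t<\gamma z_e/(1-\gamma)$.

Second, we claim that $G_t(s-1)\le\gamma F_t(s)$ for all integers $s$. This holds for $t=1$. Suppose that it holds for $t$. If $F_t(s-1)\ge\gamma$, then $F_t(s)=1$ by the claim, and $F_{t+1}(s)=1$ by \eqref{eq:cdf}, so the claim holds for $t+1$ at $s$. Otherwise $G_t(s-1)=F_t(s-1)$, and \eqref{eq:cdf} gives
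\[
F_{t+1}(s-1)=(1-p_t)G_t(s-1)+p_tG_t(s-2)\le\gamma\bigl[(1-p_t)F_t(s)+p_tF_t(s-1)\bigr]\le\gamma F_{t+1}(s).
\]
This proves the claim. Since $F_t(s_t-1)<\gamma$, it follows that $F_t(s_t-i)<\gamma^i$ for all $i\ge1$. Hence
\[
s_t-\gamma z_e\le\E(s_t-W_t)^+=\sum_{i\ge1}F_t(s_t-i)<\frac\gamma{1-\gamma}.
\]
Thus $s_t$ is strictly below both expressions in the lemma, and $s_t<x$. \qed

\section{Proof of Lemma~\ref{lem:surrogate}}\label{app:surrogate}

Monotonicity is clear, and taking $\mu$ large shows that $g(0)=0$.

\paragraph{Evaluation.}
Let $F_j(B)=\Prb(A_j\cap B\ne\varnothing)=\sum_{i\in B}\phi_{ij}(B)$. For a sequence of pairs $(i_1,\ell_1),(i_2,\ell_2),\dots$, consider the affine function of $\mu$ given by
\[
\sum_s\bigl(r_{i_sj}^{\ell_s}-\mu_{i_s}^{\ell_s}\bigr)\bigl[F_j(\{i_1,\dots,i_s\})-F_j(\{i_1,\dots,i_{s-1}\})\bigr].
\]
This is the expected value of $r-\mu$ at the first pair whose product is acceptable, so it is at most $\bar R_j(\mu)$. Equality holds if the sequence lists the pairs with $r-\mu>0$ in decreasing order. Thus $g(c)$ is the value of a linear program whose constraints can be separated by sorting. The ellipsoid method computes it in polynomial time.

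\paragraph{DR-submodularity.}
For a fixed set $A$, let $\beta(\mu)=\max_{i\in A}b_{ij}(\mu)$. Then $\beta(\mu\wedge\mu')=\max\{\beta(\mu),\beta(\mu')\}$ and $\beta(\mu\vee\mu')\le\min\{\beta(\mu),\beta(\mu')\}$. Hence $\bar R=\sum_j\tau_j\bar R_j$ satisfies
\[
\bar R(\mu\wedge\mu')+\bar R(\mu\vee\mu')\le\bar R(\mu)+\bar R(\mu').
\]
Let $c'\le c$, and let $\mu$ and $\mu'$ attain $g(c)$ and $g(c'+\one_e)$. Using $\mu\wedge\mu'$ for $c+\one_e$ and $\mu\vee\mu'$ for $c'$, we get
\begin{align*}
g(c+\one_e)+g(c')&\le c\cdot\mu+c'\cdot\mu'-(c-c')\cdot(\mu-\mu')^++\min\{\mu_e,\mu'_e\}+\bar R(\mu)+\bar R(\mu')\\
&\le g(c)+g(c'+\one_e).
\end{align*}
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:nested}}\label{app:nested}

In a nested logit model with one nest, dissimilarity parameter $1/2$ and weights $\omega_i$, product $i\in S$ is bought with probability
\[
\frac{\omega_i}{W}\cdot\frac{\sqrt W}{1+\sqrt W},\qquad\text{where }W=\sum_{i'\in S}\omega_{i'}.
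\]

\paragraph{Instance construction.}
Let $h$ be large, put $M=h^2$, and take a label cover instance with $\delta=h^{-5}$. There is a product $(s,t,v)$ with unit supply for all $s,t\in\{1,\dots,h\}$ and $v\in V$. We call $s$ its level. The warehouses are the labels in $\Sigma_V$.

A type consists of a uniform $u\in U$, independent uniform neighbors $v_{st}$ of $u$, and a uniform map $\xi:\Sigma_U\to\{1,\dots,h\}$. It gives weight $M^{-2s}$ to the product $(s,t,v_{st})$ and weight zero to all other products. Shipping $(s,t,v_{st})$ from warehouse $a$ earns $M^s$ if $\xi(\pi_{uv_{st}}(a))=s$, and zero otherwise. In the first case we call the product \emph{profitable} for this type.

\paragraph{Completeness.}
Let $f$ satisfy all edges, and place each product $(s,t,v)$ in warehouse $f(v)$. The $h$ considered products of level $s=\xi(f(u))$ are all profitable. Offering them gives $W=hM^{-2s}\le1$ and earns $\sqrt h/(1+\sqrt W)\ge\sqrt h/2$.

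\paragraph{Soundness.}
We may assume that every product is placed, so a placement gives a labeling $f_{st}$ of $V$ for each $(s,t)$. Let $n_s$ be the number of profitable products of level $s$. Consider an assortment whose lowest profitable level is $s$, and suppose that it has $x\ge1$ profitable products at that level. Then $W\ge xM^{-2s}$, so the assortment earns at most
\[
\frac{xM^{-s}+h^2M^{-s-1}}{\sqrt x\,M^{-s}}\le\sqrt{n_s}+1.
\]
Any two of the projected labels $\pi_{uv_{st}}(f_{st}(v_{st}))$ agree with probability at most $\delta$, by the labeling argument of Section~\ref{sec:rho}. So they are all distinct with probability at least $1-h^4\delta$. In that event, each $n_s$ is binomial with parameters $h$ and $1/h$ over the choice of $\xi$, and
\[
\E\max_s\sqrt{n_s}\le\Bigl(\sum_s\E[n_s^2]\Bigr)^{1/4}\le(2h)^{1/4}.
\]
In any event $n_s\le h$. Therefore $\OPT\le1+(2h)^{1/4}+h^4\delta\sqrt h\le2+(2h)^{1/4}$. The ratio of this bound to $\sqrt h/2$ tends to zero as $h$ grows. \qed

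\section{Proof of Lemma~\ref{lem:uniform}}\label{app:uniform}

Put $s=q-1$. For a function $\varphi:\F_q^D\to\F_q$, let $F_\varphi(x,b)=\one[\varphi(x)=b]-1/q$.

\paragraph{Uniform functions.}
Let $\varphi$ be uniformly random, and expand $\|F_\varphi\|_{U^s}^{2^s}$. If the $2^s$ points in a product have distinct projections to $\F_q^D$, then its factors are independent with mean zero. Any two of the projections coincide with probability $1/k$. Hence $\E\|F_\varphi\|_{U^s}^{2^s}\le4^s/k$, and $\E\|F_\varphi\|_{U^s}\le(4^s/k)^{2^{-s}}$.

\paragraph{Assignments.}
Let $f$ be an assignment in the No case, and let $\gamma\in\F_q^k$. Subtract $\gamma_x$ from $f$ on each set $V_x$. The No condition for this new assignment shows that $f_Q\in\gamma+\mathcal H$ with probability at most $|\mathcal H|/q^k+\eta$. Since we added a uniform element of $\mathcal H$ to $a$, the vector $f_Q$ is uniform within its coset. Its law is therefore within total variation distance $q^k\eta$ of the uniform law. As $\|F_\varphi\|_{U^s}\le1$ for all $\varphi$,
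\[
\E_Q\|F_{f_Q}\|_{U^s}\le(4^s/k)^{2^{-s}}+q^k\eta.
\]

\paragraph{Placements.}
Given a placement $X$, draw an assignment $f$ with
\[
\Prb(f(v)=b)=\frac1q+\frac1q\Bigl(\one[b\in X_v]-\frac{|X_v|}q\Bigr).
\]
For each $v$, these numbers are nonnegative and sum to one. For every $Q$, we have $\one_{X_Q}-\psi_Q=q\,\E_f[F_{f_Q}]$. The triangle inequality now gives
\[
\E[\Delta_Q]\le q\bigl((4^s/k)^{2^{-s}}+q^k\eta\bigr).
\]
This is at most $\delta$ when $k=q^D$ is large and $\eta$ is small. \qed

\end{document}
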